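# XYZ-SU3 Laplace Sum Rules beyond Vacuum Saturation

Claude

*Autonomous unpublished manuscript*

## Abstract

The $d=6$ four-quark condensate enters the sum rules of the hidden-strange $XYZ$ states at order $\alpha_s^0$. It is usually written as $\rho\langle\bar ss\rangle^2$, with $\rho=1$ or, in the N2LO analysis of Albuquerque et al., $\rho\simeq3$–$4$. We derive this term without that ansatz, in integrated form, for all their molecule and four-quark currents. It depends on five condensates. Soft-pion theorems fix the four order parameters of chiral symmetry breaking which they contain, in terms of $\pi^-\to\pi^+$ matrix elements known from the lattice. Three chiral singlets, suppressed by $1/N_c$, remain undetermined. For six values of $J^{PC}$ we give currents in which the singlets cancel identically. There the factorized form holds with $\rho=0.39(7)$ for non-strange and $0.39(12)$ for strange quarks. The same value follows from a combination of two of the original correlators, which excludes a universal $\rho\simeq3$–$4$. For the original currents, with singlets of natural size, $\rho$ depends on the channel and lies between about 0.5 and 1 in all channels but one. We also obtain the leading non-analytic SU3 breaking of the condensates and estimate the shifts of the N2LO masses and couplings.

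## 1. Introduction and Experimental Facts

The $J/\psi\phi$ structures seen by LHCb near 4147, 4273, 4500 and 4700 MeV [1] are candidates for $c\bar cs\bar s$ states. Albuquerque, Narison, Rabetiarivony and Randriamanatrika [2] computed the masses and couplings of such states, and their SU3 ratios, from QCD Laplace sum rules (LSR) [3]. Their work extends the chiral-limit analysis of [4] and includes factorized perturbative (PT) corrections up to N2LO.

In [2], the four-quark condensate gives the largest QCD error on the SU3 ratio of couplings in every molecule channel. It also gives the largest QCD error on the negative-parity charm masses. It is parametrized by one factor $\rho$, taken from light-quark sum rules in which different operators appear.

Later works have not determined this term. Ref. [5] keeps the factor $\rho$. Ref. [6] varies such a factor and favours $\rho=1$ from the behaviour of the sum rules. The complete NLO calculation of the $1^+$ channel [7] stops at $d=5$.

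In this paper, we use a special property of hidden-flavour currents. Their four light fields have the same flavour, so only five condensates exist, with the same structure as the five operators of $K^0$–$\bar K^0$ mixing.

Several ingredients are known. Unfactorized condensates were classified for the nucleon in [8]. The relation between left-right condensates and Goldstone-boson matrix elements is due to [9] and is developed in [10]. The chiral realization of the five operators is used in [11], and their pion matrix elements are computed in [12]. To our knowledge, these results have not been applied to the $XYZ$ correlators.

Our exact results are Eqs. (7), (11), (16), (17) and the Appendices, with (11) holding in the chiral limit. Table 2 also needs an assumed range for the singlets. Tables 3 and 4 are estimates.

## 2. QCD Expressions of the Spectral Functions

### 2.1. Currents and two-point functions

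We use the currents of [2], with $Q=c,b$. The molecule currents are

$$
J=(\bar s\Gamma Q)(\bar Q\Gamma s)\quad\text{or}\quad
J=\tfrac1{\sqrt2}\big[(\bar s\Gamma Q)(\bar Q\Gamma' s)+\eta\,(\bar s\Gamma' Q)(\bar Q\Gamma s)\big].\tag{1}
$$

The matrices $1,\ i\gamma_5,\ \gamma_\mu,\ \gamma_\mu\gamma_5$ stand for $D^*_{s0},\ D_s,\ D^*_s,\ D_{s1}$. The charge parity is $C=-\eta$ if exactly one of $\Gamma,\Gamma'$ is $\gamma_\mu$, and $C=\eta$ otherwise. The four-quark currents are

$$
J=\epsilon_{abc}\epsilon_{dec}\,(s_a^TC\gamma_5Q_b)(\bar s_d\,\Gamma\,C\bar Q_e^T),\tag{2}
$$

with $\Gamma=\gamma_5,\ \gamma_\mu,\ 1,\ \gamma_\mu\gamma_5$ for the states $S(0^+),\ A(1^+),\ \pi(0^-),\ V(1^-)$.

The two-point function $\Pi$ is that of $J$ and $J^\dagger$. For spin 1 we take a spatial component in the rest frame, which selects the transverse part. We write the $d=6$ four-quark term as

$$
\frac1\pi\,{\rm Im}\,\Pi^{(6)}(t)=\frac{M_Q^2\langle\bar ss\rangle^2}{16\pi^2}\;v\;W(y),\qquad y=\frac t{M_Q^2},\quad v=\sqrt{1-4/y}.\tag{3}
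$$

The usual treatment is $W=\rho\,W_0$. Here $W_0$ comes from the factorized contraction in which both strange lines run from one current to the other.

### 2.2. The five four-quark condensates

There are five independent parity-even scalar operators with four fields of one flavour. We use the basis of [13]:

$$
\begin{aligned}
O_1&=\bar s_a\gamma_\mu(1-\gamma_5)s_a\;\bar s_b\gamma^\mu(1-\gamma_5)s_b,\\
O_2&=\bar s_a(1-\gamma_5)s_a\;\bar s_b(1-\gamma_5)s_b,& O_3&=\bar s_a(1-\gamma_5)s_b\;\bar s_b(1-\gamma_5)s_a,\\
O_4&=\bar s_a(1-\gamma_5)s_a\;\bar s_b(1+\gamma_5)s_b,& O_5&=\bar s_a(1-\gamma_5)s_b\;\bar s_b(1+\gamma_5)s_a,
\end{aligned}
$$

and define

$$
\langle O_1,O_2,O_3,O_4,O_5\rangle=\langle\bar ss\rangle^2\,\big(b_1,\ \tfrac56b_2,\ -\tfrac16b_3,\ b_4,\ \tfrac13b_5\big).\tag{4}
$$

Vacuum saturation corresponds to $b_1=0$ and $b_2=b_3=b_4=b_5=1$.

Let $Y$ run over $1,\ i\gamma_5,\ \gamma_\mu,\ \gamma_\mu\gamma_5,\ \sigma_{\mu\nu}$, labelled $S,P,V,A,T$. In units of $\langle\bar ss\rangle^2$ and with contracted Lorentz indices, put

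$$
Y_d=\langle\bar s_aYs_a\,\bar s_bYs_b\rangle,\qquad Y_\times=\langle\bar s_aYs_b\,\bar s_bYs_a\rangle .
$$

We need three standard Fierz identities:

- $O_1$ is unchanged when its colour indices are crossed.
- $\gamma_\mu(1-\gamma_5)\otimes\gamma^\mu(1+\gamma_5)$ equals $-2O_5$ with direct colours and $-2O_4$ with crossed ones.
- $\sigma_{\mu\nu}(1-\gamma_5)\otimes\sigma^{\mu\nu}(1-\gamma_5)$ equals $-4O_2-8O_3$ with direct colours and $-8O_2-4O_3$ with crossed ones.

Together with parity, they give Table 1.

**Table 1.** The ten vacuum expectation values in terms of the five $b_i$.

| | $S$ | $P$ | $V$ | $A$ | $T$ |
|---|---|---|---|---|---|
| $Y_d$ | $\frac{6b_4+5b_2}{12}$ | $\frac{6b_4-5b_2}{12}$ | $\frac{b_1}2-\frac{b_5}3$ | $\frac{b_1}2+\frac{b_5}3$ | $\frac{2b_3-5b_2}3$ |
| $Y_\times$ | $\frac{2b_5-b_3}{12}$ | $\frac{2b_5+b_3}{12}$ | $\frac{b_1}2-b_4$ | $\frac{b_1}2+b_4$ | $\frac{b_3-10b_2}3$ |

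### 2.3. The $d=6$ term without factorization

At order $\alpha_s^0$, the four strange fields are constant external fields and only the heavy quarks propagate. A term $(\bar s\Gamma_1Q)(\bar Q\Gamma_2s)$ can be written as $\bar Q_b\,\mathcal M^{ba}Q_a$, with

$$
\mathcal M^{ba}=\Gamma_2\,\Phi^{ba}\,\Gamma_1,\qquad \Phi^{ba}=s_b\,\bar s_a .
$$

Cutting the heavy-quark loop gives

$$
\frac1\pi\,{\rm Im}\,\Pi^{(6)}=\frac v{16\pi^2}\Big\langle{\rm Tr}\big[\mathcal M\,(p_1\!\cdot\!\gamma+M_Q)\,\bar{\mathcal M}\,(p_2\!\cdot\!\gamma-M_Q)\big]\Big\rangle,\tag{5}
$$

where $\bar{\mathcal M}=\gamma^0\mathcal M^\dagger\gamma^0$. The brackets denote the vacuum average and the average over the direction of $\mathbf p_1=-\mathbf p_2$.

Expand $\Phi$ in the sixteen Dirac matrices. Lorentz invariance and parity remove all products of two different structures. They also give $\langle V_\mu V_\nu\rangle=\frac14g_{\mu\nu}\langle V\!\cdot\!V\rangle$, the same for $A$, and $\langle T_{\mu\nu}T_{\alpha\beta}\rangle=\frac1{12}(g_{\mu\alpha}g_{\nu\beta}-g_{\mu\beta}g_{\nu\alpha})\langle T\!\cdot\!T\rangle$. Therefore

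$$
\langle\Phi^{ba}\otimes\Phi^{ab}\rangle=\frac{\langle\bar ss\rangle^2}{16}\sum_Yn_Y\,Y_\times\;Y\otimes Y,\qquad n_Y=\big(1,1,\tfrac14,\tfrac14,\tfrac1{24}\big).\tag{6}
$$

For the currents (2), the same steps apply with the charge-conjugate strange field, which has the same condensates. The colour matrix is now $\delta^{eb}\Phi^{aa}-\Phi^{be}$. Its product with its conjugate is

$$
(3-2)\,\Phi^{aa}\otimes\Phi^{bb}+\Phi^{be}\otimes\Phi^{eb},
$$

so that $Y_\times$ is replaced by $Y_d+Y_\times$.

Let $\mathcal M_Y$ be the Dirac matrix obtained from $\mathcal M$ by $\Phi\to Y$. Let $H_Y$ be the angular average of the Dirac trace in (5) for $\mathcal M_Y$, divided by $4M_Q^2$, with the indices of the two $Y$'s contracted. Then

$$
\boxed{\,W_{mol}=\frac14\sum_Yn_Y\,Y_\times H_Y,\qquad W_{4q}=\frac14\sum_Yn_Y\,(Y_d+Y_\times)\,H_Y\,}\tag{7}
$$

These formulas hold for any derivative-free Dirac structure. The $H_Y$ and $W$ for the currents of [2] are derived in the Appendices.

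### 2.4. Subtraction of the quarkonium component

A hidden-flavour current contains an ordinary quarkonium current $\bar Q\langle\mathcal M\rangle Q$, proportional to $\langle\bar ss\rangle$ [14]. Its contribution is omitted in [2]. For a like-for-like comparison, we use $J-\bar Q\langle\mathcal M\rangle Q$. Since $\langle\Phi^{ba}\rangle=-\delta^{ab}\langle\bar ss\rangle/12$, this replaces $W$ by

$$
\widehat W_{mol}=W_{mol}-\tfrac1{12}H_S,\qquad \widehat W_{4q}=W_{4q}-\tfrac13H_S .\tag{8}
$$

With the vacuum saturation values of the $b_i$, one finds $\widehat W=W_0$ in every channel. In particular $W_0=4$ for $\bar D_{s1}D_{s1}$ reproduces the term $M_Q^2\rho\langle\bar ss\rangle^2v/4\pi^2$ of [2].

## 3. The Condensates from Chiral Symmetry

### 3.1. Soft-pion relations

Take massless $u$ and $d$ quarks and a physical $s$ quark. Let $O_i[jk,lm]$ be the operator $O_i$ with flavours $\bar q_jq_k\,\bar q_lq_m$, where the indices run over $u,d$. Isospin symmetry gives

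$$
\langle O_i[jk,lm]\rangle=g_i\,\delta_{jk}\delta_{lm}+g_i'\,\delta_{jm}\delta_{lk}.\tag{9}
$$

The same-flavour condensate is thus $g_i+g_i'$.

Matrix elements between pions at zero momentum are generated by the chirally rotated vacuum, $q_L\to Uq_L$ with $U=\exp(i\sqrt2\,\pi^a\tau^a/f_\pi)$ and $f_\pi=130.4$ MeV [10,11]. Under this rotation, (9) becomes

$$
\begin{aligned}
&g_i\,U_{kj}U_{ml}+g_i'\,U_{mj}U_{kl}&&(i=2,3),\\
&g_i\,U_{kj}U^\dagger_{ml}+g_i'\,\delta_{jm}\delta_{lk}&&(i=4,5),
\end{aligned}\tag{10}
$$

while $\langle O_1\rangle$ does not change.

Choose the flavours $[ud,ud]$. To first order in the field, $U_{du}=-U^\dagger_{du}=2i\pi^-/f_\pi$, and $\langle\pi^+|(\pi^-)^2|\pi^-\rangle=2$. Hence

$$
\boxed{\;g_i+g_i'=-\frac{f_\pi^2}8\langle\pi^+|O_i|\pi^-\rangle\ \ (i=2,3),\qquad g_i=\frac{f_\pi^2}8\langle\pi^+|O_i|\pi^-\rangle\ \ (i=4,5).\;}\tag{11}
$$

The condensates $b_2$ and $b_3$ are therefore completely fixed. This is where the equal flavours matter: a current of open flavour would need $g_i$ and $g_i'$ separately. For the other three we write

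$$
b_1=\delta_1,\qquad b_4=\hat b_4+\delta_4,\qquad b_5=\hat b_5+\delta_5 .\tag{12}
$$

The $\hat b_{4,5}$ come from $g_{4,5}$ and are fixed by (11). The $\delta$'s come from $\langle O_1\rangle$ and $g'_{4,5}$, which are chiral singlets.

### 3.2. QCD input parameters

Ref. [12] computes the pion matrix elements at the physical pion mass. Its continuum values, in the $\overline{MS}$ scheme at 3 GeV and in units of $10^{-2}$ GeV$^4$, are

$$
\mathcal O_2=-5.143(89),\quad \mathcal O_2'=1.596(31),\quad \mathcal O_1'=-10.960(95),\quad \mathcal O_1=-2.680(22).
$$

The matching to $\overline{MS}$ adds errors of at most 7%. In our basis, the matrix elements of $O_2,O_3,O_4,O_5$ are $2\mathcal O_2,\ 2\mathcal O_2',\ -2\mathcal O_1',\ -2\mathcal O_1$. Eq. (11) gives

$$
(g_2+g_2',\ g_3+g_3',\ g_4,\ g_5)=(2.19,\ -0.68,\ 4.66,\ 1.14)\times10^{-4}\ {\rm GeV}^6 .
$$

No value of a quark mass or of $\langle\bar qq\rangle$ has been used so far.

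To compare with [2], we normalize with its inputs $\hat\mu_q=253$ MeV and $\alpha_s(3\,{\rm GeV})=0.2606$. They give $\langle\bar qq\rangle^2=6.3\times10^{-4}$ GeV$^6$ at 3 GeV. Its value $\rho\alpha_s\langle\bar qq\rangle^2=5.8(1.8)\times10^{-4}$ GeV$^6$ then means $\rho=3.5\pm1.1$. In the same units,

$$
b_2=0.42,\qquad b_3=0.65,\qquad \hat b_4=0.74,\qquad \hat b_5=0.54 .\tag{13}
$$

We allow 15% for the non-zero pion mass, hence 17% in total. The earlier lattice values of [15] are about 25–30% smaller in magnitude and would move (13) further from $\rho=3.5$.

An independent check comes from $\tau$ decays. At lowest order, the coefficient of $1/Q^6$ in the isovector $V-A$ correlator is

$$
-\tfrac{8\pi}9\,\alpha_s\langle\bar qq\rangle^2\,(9\hat b_4-\hat b_5)=-2.8\times10^{-3}\ {\rm GeV}^6 .
$$

The data give $(-3.6^{+1.0}_{-0.7})\times10^{-3}$ GeV$^6$ [16], while $\rho=3.5$ would give $-13\times10^{-3}$ GeV$^6$.

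### 3.3. SU3 breakings

The normalization (4) already contains the factor $\kappa^2=\langle\bar ss\rangle^2/\langle\bar dd\rangle^2$ used in [2]. The leading non-analytic correction to it follows from (10) with three flavours.

Write $U=e^{i\phi/F}$ with $\phi=\lambda^a\phi^a$ and $F=f_\pi/\sqrt2$. For a fixed flavour $q$, $\langle\bar qq\rangle$ is proportional to $\langle U_{qq}\rangle$. At one loop,

$$
\frac{\langle U_{qq}U_{qq}\rangle}{\langle U_{qq}\rangle^2}=1-\frac{\langle\phi_{qq}^2\rangle}{F^2},\qquad
\frac{\langle U_{qq}U^\dagger_{qq}\rangle}{\langle U_{qq}\rangle^2}=1+\frac{\langle\phi_{qq}^2\rangle}{F^2}.
$$

For massless pions, $\langle\phi_{ss}^2\rangle=\frac43\langle\eta^2\rangle$ and $\langle\phi_{dd}^2\rangle=\frac13\langle\eta^2\rangle$. Their difference is $\langle\eta^2\rangle=F^2\ell$, so that, up to terms analytic in $m_s$,

$$
\frac{b^{(s)}_{2,3}}{b^{(d)}_{2,3}}=1-\ell,\qquad \frac{\hat b^{(s)}_{4,5}}{\hat b^{(d)}_{4,5}}=1+\ell,\qquad \ell=\frac{m_\eta^2}{8\pi^2f_\pi^2}\,{\rm Log}\frac{m_\eta^2}{\Lambda^2}.\tag{14}
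$$

For $\Lambda$ between 0.77 and 1 GeV, $\ell$ ranges from $-0.15$ to $-0.27$. The analytic terms are unknown. We therefore keep the central values (13) for strange quarks and enlarge the error to 30%. This covers the kaon bag parameters $B_{2,\dots,5}=0.479,\ 0.746,\ 0.897,\ 0.688$ [13], which coincide with $b_2,b_3,\hat b_4,\hat b_5$ in the SU3 chiral limit.

### 3.4. The chiral singlets

The $\delta$'s vanish in vacuum saturation. The corresponding condensates have no factorized part of order $N_c^2$, so that $\delta_i=O(1/N_c)$. Chiral symmetry says nothing more about them. Where a number is needed, we **assume**

$$
\delta_4=0\pm\tfrac13,\qquad \delta_5=0\pm\tfrac13,\qquad \delta_1=0\pm\tfrac23 .\tag{15}
$$

The larger range for $\delta_1$ accounts for the factor 2 in the Fierz relation between vector and scalar operators.

## 4. Accuracy of the Factorization Assumption

### 4.1. Currents free of the singlets

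In Table 1, the tensor entries involve only $b_2$ and $b_3$. The reason is that $\bar s_L\sigma_{\mu\nu}s_R$ and $\bar s_R\sigma_{\alpha\beta}s_L$ belong to the Lorentz representations $(1,0)$ and $(0,1)$, whose product contains no scalar.

Let $J_T$ be the current obtained from $J$ by keeping only the tensor term in the expansion of $\Phi$. It is a local current of the form $(\bar Q\,\Gamma^{\mu\nu}Q)(\bar s\sigma_{\mu\nu}s)$, with the same colour contraction and the same $J^{PC}$ as $J$. It needs no quarkonium subtraction. Eq. (7) gives

$$
\begin{aligned}
W^T_{mol}&=-\frac{\rho_T}{32}\,H_T,&\rho_T&=\frac{10b_2-b_3}9=0.39,\\
W^T_{4q}&=-\frac{b_-}{24}\,H_T,&b_-&=\frac{5b_2-b_3}4=0.36 .
\end{aligned}\tag{16}
$$

For these currents the factorized form is exact, and the factor $\rho$ is known. The error on $\rho_T$ is 0.07 for non-strange and 0.12 for strange quarks.

Table 5 shows that $H_T\neq0$ for

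$$
J^{PC}=0^{++},\ 0^{-+},\ 1^{++},\ 1^{+-},\ 1^{--},\ 1^{-+}.
$$

Each of these channels thus has a sum rule whose $d=6$ four-quark term does not depend on (15). By (6), the mixed correlator of $J$ and $J_T$ has the same $d=6$ term. It gives access to the coupling of the original current.

### 4.2. A test within the original correlators

Consider the two $0^{-+}$ molecules. From Appendix A,

$$
W(\bar D^*_sD_{s1})-16\,W(\bar D^*_{s0}D_s)=12\,\rho_T .\tag{17}
$$

The singlets cancel, and so do the subtractions (8). The ansatz $W=\rho W_0$ gives $(-4+16)\rho=12\rho$ for the same combination.

If one factor $\rho$ described both correlators, it would therefore be $0.39(12)$, whatever the singlets are. The value $3.5$ is nine times larger, and $\rho=1$ is also too large.

### 4.3. Effective factors for the original currents

Every $W$ is linear in $y$. With $z=2M_Q^2\tau$ and the substitution $t=2M_Q^2(1+\cosh u)$, one finds

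$$
\int_{4M_Q^2}^\infty\!dt\,v\,e^{-t\tau}=2M_Q^2e^{-z}\,[K_1(z)-K_0(z)],\qquad
\int_{4M_Q^2}^\infty\!dt\,v\,y\,e^{-t\tau}=4M_Q^2e^{-z}\,\frac{K_1(z)}z .
$$

For a large continuum threshold $t_c$, the exact $d=6$ Laplace moment is thus the usual one with $\rho$ replaced by

$$
\rho_{\rm eff}=\frac{\widehat W(\bar y)}{W_0(\bar y)},\qquad \bar y=\frac{2K_1(z)}{z\,[K_1(z)-K_0(z)]}.\tag{18}
$$

We evaluate (18) near the optimal points of [2], with $M_c=1.26$ GeV and $M_b=4.18$ GeV:

| States | $\tau$ [GeV$^{-2}$] | $z$ | $\bar y$ |
|---|---|---|---|
| charm, $P=+$ | 0.38 | 1.2 | 6.24 |
| charm, $P=-$ | 0.25 | 0.8 | 7.27 |
| beauty, $P=+$ | 0.14 | 5 | 4.58 |
| beauty, $P=-$ | 0.09 | 3 | 4.94 |

The results are in Table 2. Its errors combine in quadrature a common 30% on $(b_2,b_3)$, a common 30% on $(\hat b_4,\hat b_5)$, 15% on the subtraction (8), and the ranges (15). For scale, reaching $\rho_{\rm eff}=3.5$ in the $\bar D_sD_s$ channel through $\delta_4$ would need $\delta_4\simeq6$.

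## 5. The Heavy-light Charm and Beauty States

This section contains estimates only, since we do not repeat the numerical stability analysis of [2].

At fixed $(\tau,t_c,\mu)$, the Laplace moments are linear in the $d=6$ term. Ref. [2] tabulates the errors $\Delta f$ and $\Delta M$ due to that term. We read them as the response to its quoted 31% variation. Our replacement then amounts to $x$ such variations, with

$$
x=\frac{1-\rho_{\rm eff}/3.5}{0.31}.\tag{19}
$$

### • Couplings of the $0^+$ and $1^+$ states

The $d=6$ term is positive, and the moment is proportional to $f^2$. At fixed mass,

$$
f'/f\simeq\sqrt{1-2x\,\Delta f/f}.\tag{20}
$$

Most couplings decrease by 10–35% (Table 3). For $\bar D^*_{s0}D^*_{s0}$ and $\bar D^*_{s0}D_{s1}$, the $d=6$ term of [2] is about as large as the whole moment, so these sum rules change qualitatively.

### • Masses of the $0^-$ and $1^-$ states

Here the $d=6$ term is negative, and [2] extracts $M^2$ at a minimum in $\tau$ of the ratio of moments. Reducing the term adds positive weight at $t$ of order $\bar yM_Q^2$, well below $M^2$. The ratio and its minimum therefore go down. To first order, $M'-M\simeq-x\,\Delta M$ (Table 4).

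### • SU3 ratios

For $\bar D_sD_s$ at $\tau=0.38$ GeV$^{-2}$, the NLO results of [2] give a ratio of strange to non-strange moments of 0.68. The $d=6$ terms are in the smaller ratio $\kappa^2=0.55$. Reducing them thus lowers the non-strange coupling more than the strange one. With $\Delta f^{sd}=0.025$, the ratio $f^{sd}_{DD}$ rises by about 0.07, from $0.98(4)$ to about $1.05$.

## 6. Summary Tables

**Table 2.** The factor $\rho_{\rm eff}$ which replaces $\rho=3.5\pm1.1$.

| $J^{PC}$ | Channel | Charm | Beauty |
|---|---|---|---|
| $0^{++}$ | $\bar D_sD_s,\ \bar D^*_{s0}D^*_{s0}$ | $0.55\pm0.3$ | $0.58\pm0.2$ |
| $0^{++}$ | $\bar D^*_sD^*_s,\ \bar D_{s1}D_{s1}$ | $0.49\pm0.4$ | $0.61\pm0.3$ |
| $1^{++}$ | $\bar D^*_sD_s,\ \bar D^*_{s0}D_{s1}$ | $0.46\pm0.3$ | $0.54\pm0.3$ |
| $1^{+-}$ | $\bar D^*_sD_s,\ \bar D^*_{s0}D_{s1}$ | $0.66\pm0.3$ | $0.63\pm0.2$ |
| $0^{-+}$ | $\bar D^*_{s0}D_s$ | $0.72\pm0.2$ | $0.63\pm0.2$ |
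| $0^{-+}$ | $\bar D^*_sD_{s1}$ | $1.69\pm0.7$ | $1.33\pm0.4$ |
| $0^{--}$ | $\bar D^*_{s0}D_s,\ \bar D^*_sD_{s1}$ | $0.74\pm0.6$ | $0.74\pm0.5$ |
| $1^{--}$ | $\bar D^*_{s0}D^*_s,\ \bar D_sD_{s1}$ | $0.99\pm0.4$ | $0.82\pm0.3$ |
| $1^{-+}$ | $\bar D^*_{s0}D^*_s,\ \bar D_sD_{s1}$ | $0.55\pm0.2$ | $0.56\pm0.2$ |
| $0^+$ | $S$ | $0.52\pm0.4$ | $0.59\pm0.3$ |
| $1^+$ | $A$ | $0.55\pm0.4$ | $0.59\pm0.3$ |
| $0^-$ | $\pi$ | $0.89\pm0.4$ | $0.80\pm0.2$ |
| $1^-$ | $V$ | $0.85\pm0.3$ | $0.79\pm0.2$ |

**Table 3.** Estimated rescaling of the couplings. The values of $\Delta f/f$, with both entries in keV, are the NLO ones of [2].

| Channel | $\Delta f/f$, charm | $f'/f$ | $\Delta f/f$, beauty | $f'/f$ |
|---|---|---|---|---|
| $\bar D_sD_s$ | 7.47/156 | 0.86 | 0.95/17 | 0.84 |
| $\bar D^*_sD^*_s$ | 18.08/265 | 0.79 | 2.12/31 | 0.80 |
| $\bar D_{s1}D_{s1}$ | 20.46/209 | 0.68 | 2.49/24 | 0.67 |
| $\bar D^*_{s0}D^*_{s0}$ | 13.29/85 | $\sim0.4$ | 1.49/13 | $\sim0.6$ |
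| $\bar D^*_sD_s\,(1^{++})$ | 7.41/143 | 0.84 | 0.98/17 | 0.83 |
| $\bar D^*_{s0}D_{s1}\,(1^{++})$ | 12.90/87 | $\sim0.4$ | 1.55/9 | $\sim0.2$ |
| $S$ | 9.32/161 | 0.83 | 0.89/22 | 0.88 |
| $A$ | 8.99/141 | 0.81 | 0.82/22 | 0.89 |

**Table 4.** Estimated shifts of the N2LO masses $M$ of [2], in MeV.

| Channel | $M$, charm | $\Delta M$ | Shift | $M$, beauty | $\Delta M$ | Shift |
|---|---|---|---|---|---|---|
| $\bar D^*_{s0}D_s\,(0^{--})$ | 5385 | 83 | $-210$ | 12509 | 36 | $-90$ |
| $\bar D^*_sD_{s1}\,(0^{--})$ | 5632 | 75 | $-190$ | 12573 | 34 | $-90$ |
| $\bar D^*_{s0}D^*_s\,(1^{--})$ | 5571 | 61 | $-140$ | 12512 | 32 | $-80$ |
| $\bar D_sD_{s1}\,(1^{--})$ | 5272 | 59 | $-140$ | 12426 | 43 | $-110$ |
| $\pi$ | 5524 | 80 | $-190$ | 12374 | 35 | $-90$ |
| $V$ | 5539 | 81 | $-200$ | 12411 | 35 | $-90$ |

## 7. Comments and Conclusions

### • Comparison with previous results

The $d=6$ four-quark term is now known without vacuum saturation, and its symmetry-breaking part is fixed by lattice QCD. No universal $\rho$ near 1 or near 3–4 is compatible with (17). For most of the original currents, $\rho=1$ is nevertheless a much better approximation than $\rho\simeq3$–$4$, in line with the phenomenological test of [6].

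The $1^{++}$–$1^{+-}$ and $0^{-+}$–$0^{--}$ degeneracies of [2] are not identities of the OPE. The exact expressions differ within each pair.

### • Confrontation with experiments

Ref. [2] suggests a large $\bar D^*_{s0}D^*_{s0}$ component in the $X(4500)$. That sum rule is among the most sensitive to $\rho$ and should be analysed again. The $\bar D^*_sD_s$ and $A$ sum rules, compared there with the $1^{++}$ states, are less affected. The separate question of two-meson contributions to such sum rules [17] is not addressed here.

### • Theoretical limits and perspectives

- The three singlets are not determined. The currents $J_T$ avoid them and are the natural choice for a new analysis.
- The SU3 breaking of the $b_i$ is known only through the logarithm (14).
- The Wilson coefficients are of lowest order in $\alpha_s$. The four-quark terms of dimensions 7 and 8 still rely on factorization.
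- Final masses and couplings require a new optimization in $(\tau,t_c,\mu)$. Tables 3 and 4 only indicate the expected changes.

## Appendix A. Molecule Spectral Functions

Let $\Gamma$ be one of the sixteen basis matrices. Put $\epsilon_\mu=+1$ if it commutes with $\gamma^\mu$ and $\epsilon_\mu=-1$ otherwise. In the rest frame, the angular average of the trace in (5), divided by $4M_Q^2$, is

$$
h(\Gamma)=\frac y4-\epsilon_0+\frac{y-4}{12}\,\epsilon_0\,(\epsilon_1+\epsilon_2+\epsilon_3).
$$

Explicitly:

| $\Gamma$ | $1$ | $i\gamma_5$ | $\gamma^0$ | $\gamma^k$ | $\gamma^0\gamma_5$ | $\gamma^k\gamma_5$ | $\sigma^{0k}$ | $\sigma^{kl}$ |
|---|---|---|---|---|---|---|---|---|
| $h$ | $\frac{y-4}2$ | $\frac y2$ | $0$ | $\frac{y+2}3$ | $2$ | $\frac{y-4}3$ | $\frac{y+8}6$ | $\frac{y-4}6$ |

For each component of $Y$, the matrix $\mathcal M_Y$ is a multiple $c\,\Gamma$ of one basis matrix and contributes $|c|^2h(\Gamma)$. The components are summed with the following weights:

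- $+1$ for $S$, $P$ and the time components of $V$ and $A$;
- $-1$ for the space components of $V$ and $A$;
- $+2$ for each of the three $\sigma^{kl}$, and $-2$ for each $\sigma^{0k}$.

The substitution $s\to i\gamma_5s$ leaves all $O_i$ unchanged and exchanges $D_s\leftrightarrow D^*_{s0}$ and $D^*_s\leftrightarrow D_{s1}$ at fixed $C$. Only ten cases therefore remain.

For $\bar D^*_{s0}D^*_{s0}$, one has $\mathcal M_Y=Y$. For $\bar D^*_sD^*_s$ and $\bar D^*_sD_{s1}$, one uses $\gamma_\mu Y\gamma^\mu=(4,-4,-2,2,0)\,Y$. In the other cases $\mathcal M_Y=(GY+\eta YG)/\sqrt2$ with $G=i\gamma_5,\ \gamma^3$ or $\gamma^3\gamma_5$. This is $\sqrt2\,GY$ or zero.

As an example, take $1^{++}$, where $G=\gamma^3\gamma_5$ and $\eta=1$. The components which commute with $G$ are $1,\ \gamma^0,\ \gamma^1,\ \gamma^2,\ \gamma^3\gamma_5,\ \sigma^{12},\ \sigma^{01},\ \sigma^{02}$. Thus

$$
H_S=2h(\gamma^k\gamma_5),\quad H_P=0,\quad H_V=2h(\sigma^{kl})-4h(\sigma^{0k}),\quad H_A=-2h(1),\quad H_T=4h(\gamma^0)-8h(\gamma^k).
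$$

**Table 5.** The traces $H_Y$ and the factorized kernel $W_0$.

| Row | Channel | $H_S$ | $H_P$ | $H_V$ | $H_A$ | $H_T$ | $W_0$ |
|---|---|---|---|---|---|---|---|
| 1 | $0^{++}\ \bar D_sD_s$ | $\frac{y-4}2$ | $\frac y2$ | $-(y+2)$ | $6-y$ | $-12$ | $1$ |
| 2 | $0^{++}\ \bar D^*_sD^*_s$ | $8(y-4)$ | $8y$ | $-4(y+2)$ | $4(6-y)$ | $0$ | $4$ |
| 3 | $0^{-+}\ \bar D^*_{s0}D_s$ | $y$ | $y-4$ | $0$ | $0$ | $24$ | $-1$ |
| 4 | $0^{--}\ \bar D^*_{s0}D_s$ | $0$ | $0$ | $2(6-y)$ | $-2(y+2)$ | $0$ | $-1$ |
| 5 | $0^{-+}\ \bar D^*_sD_{s1}$ | $16y$ | $16(y-4)$ | $0$ | $0$ | $0$ | $-4$ |
| 6 | $0^{--}\ \bar D^*_sD_{s1}$ | $0$ | $0$ | $8(6-y)$ | $-8(y+2)$ | $0$ | $-4$ |
| 7 | $1^{++}$ | $\frac{2(y-4)}3$ | $0$ | $-\frac{y+20}3$ | $4-y$ | $-\frac{8(y+2)}3$ | $1$ |
| 8 | $1^{+-}$ | $0$ | $\frac{2(y+2)}3$ | $-y$ | $\frac{16-y}3$ | $\frac{8(y-7)}3$ | $1$ |
| 9 | $1^{--}$ | $\frac{2(y+2)}3$ | $0$ | $4-y$ | $-\frac{y+20}3$ | $-\frac{8(y-7)}3$ | $\frac{y-16}{12}$ |
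| 10 | $1^{-+}$ | $0$ | $\frac{2(y-4)}3$ | $\frac{16-y}3$ | $-y$ | $\frac{8(y+2)}3$ | $-\frac{y+8}{12}$ |

Inserting Tables 1 and 5 in (7) gives, row by row:

$$
\begin{aligned}
W_1&=\tfrac1{12}(5b_2+6b_4)+\tfrac1{48}(2b_5-3b_1)(y-2),\\
W_2&=\tfrac23b_3+2b_4+\tfrac1{12}(8b_5-3b_1)(y-2),\\
W_3&=-\tfrac56b_2+\tfrac1{12}b_5(y-2),\\
W_4&=-b_4-\tfrac18b_1(y-2),\\
W_5&=-\tfrac43b_3+\tfrac43b_5(y-2),\\
W_6&=4W_4,\\
216\,W_7&=(20b_2-9b_1)(y+2)-b_3(5y-8)+9b_4(16-y)+6b_5(y-4),\\
216\,W_8&=-9b_1(y-4)-20b_2(y-7)+b_3(5y-8)+9b_4(y+8)+6b_5(y+2),\\
216\,W_9&=(6b_5-9b_1)(y+2)+20b_2(y-7)-b_3(5y-8)-9b_4(16-y),\\
216\,W_{10}&=(6b_5-9b_1)(y-4)-20b_2(y+2)+b_3(5y-8)-9b_4(y+8).
\end{aligned}
$$

As a check, one can keep the light fields in colour-singlet pairs and contract the heavy lines directly, without expanding $\Phi$. This gives

$$
W_1=S_d-\frac{y-2}8V_d,\qquad
W_{7,8}=S_d-\frac{y-1}{12}V_d\mp\Big[\frac14A_d+\frac{y-4}{12}P_d+\frac{5y-8}{144}T_d\Big].
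$$

With the first row of Table 1, these agree with the expressions above for arbitrary $b_i$.

## Appendix B. Four-Quark States Spectral Functions

For $S$, the $H_Y$ are those of row 1. The other currents (2) have no definite $C$-parity. Each component of $Y$ contributes to exactly one of the two $C$-eigenstates, with a factor 2. Their $H_Y$ are therefore the averages of rows 3 and 4 for $\pi$, of rows 7 and 8 for $A$, and of rows 9 and 10 for $V$.

With $b_-=(5b_2-b_3)/4$ and $b_+=(3b_4+b_5)/4$, Eq. (7) gives

$$
\begin{aligned}
W_S&=\tfrac13b_-+\tfrac16b_+(y+2)-\tfrac18b_1(y-2),\\
W_\pi&=-\tfrac13b_-+\tfrac16b_+(y-6)-\tfrac18b_1(y-2),\\
W_A&=\tfrac13b_-+\tfrac19b_+(y+5)-\tfrac1{12}b_1(y-1),\\
W_V&=-\tfrac13b_-+\tfrac19b_+(y-7)-\tfrac1{12}b_1(y-1).
\end{aligned}
$$

The factorized kernel is $W_0=\frac43$ for $S$ and $A$, and $W_0=-\frac43$ for $\pi$ and $V$.
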